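\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conclusion}[Theorem]{Conclusion}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{Subclaim}[Theorem]{Subclaim}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newenvironment{Pf}[1]{\par\noindent{\bf Proof of the #1.}}{\par\bigskip}
\newcommand{\eop}[1]{\hfill$\bigstar_{\ref{#1}}$}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\KK}{{\cal K}}
\newcommand{\TT}{{\cal T}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\bf G}}
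\newcommand{\ind}[1]{\downarrow_{#1}}

\begin{document}

\title{On the existence of a single universal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda=\lambda^{<\lambda}\ge\aleph_0$. D\v zamonja and Shelah showed that $2^\lambda$ can be large while, in certain classes, $\lambda^{++}$ models of size $\lambda^+$ are jointly universal. We give a criterion under which one model suffices, with $2^\lambda$ any prescribed regular cardinal above $\lambda^+$. We verify it for the three classes to which their theorem was applied: triangle-free graphs, indexed families of equivalence relations, and models of a simple theory of size $<\lambda$. It also holds for every class of binary structures given by fewer than $\lambda$ forbidden finite irreducible structures. In particular, a universal triangle-free graph of size $\aleph_1$ is consistent with an arbitrarily large continuum.
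\end{abstract}

\section{Introduction.}

We study the consistency of the existence of a universal model in $\lambda^+$ when $2^\lambda>\lambda^+$. A member of a class is {\em universal in $\lambda^+$} if it has size $\lambda^+$ and all members of that size embed into it. If $2^\lambda=\lambda^+$, saturation gives such a model for every complete first order theory of size $\le\lambda$. Without this assumption the answer depends on the theory.

S. Shelah proved that the failure of $CH$ is consistent with a universal linear order in $\aleph_1$ \cite{Sh100}. He proved the corresponding result for graphs, also at larger cardinals, in \cite{Sh175} and \cite{Sh175a}. A. Mekler \cite{M} extended the result on graphs to classes of relational structures with 3-amalgamation. Triangle-free graphs do not have this property, since three edges on three points cannot be amalgamated.

For such classes a weaker conclusion is known. Continuing \cite{Sh457}, M.~D\v zamonja and S. Shelah \cite{DjSh614} forced that $2^\lambda$ is large and that every abstract elementary class with a workable approximation family has $\lambda^{++}$ jointly universal models of size $\lambda^+$. Their examples are the triangle-free graphs, the theory $T^*_{\rm feq}$ of an indexed family of independent equivalence relations and, using \cite{Sh500}, the simple theories of size $<\lambda$. D\v zamonja asked in \cite[Question 7.2]{Dz} whether a single universal model can be obtained. Consistency results for $T^*_{\rm feq}$ and for triangle-free graphs are also mentioned as a hope in the introduction of \cite{Sh1164}. We obtain a single model for all three examples.

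\begin{Theorem}\label{intro}
Assume $GCH$, and let $\lambda$ and $\mu>\lambda^+$ be regular. In some cofinality preserving extension, $\lambda^{<\lambda}=\lambda$, $2^\lambda=\mu$, and each of the following classes has a universal member in $\lambda^+$:
\begin{description}
\item{(1)} the structures omitting $\FF$, where $\FF$ is any set of $<\lambda$ finite irreducible structures in a vocabulary of $<\lambda$ unary and binary relation symbols; for example, the $K_n$-free graphs for $3\le n<\omega$,
\item{(2)} the models of $T^*_{\rm feq}$,
\item{(3)} the models of any complete simple theory $T$ with $|T|+\aleph_0<\lambda$, under elementary embeddings.
\end{description}
\end{Theorem}

This follows from a general result, Conclusion \ref{conclus}, on abstract elementary classes whose members are {\em absorbed} by an approximation family. It has content already for $\mu=\lambda^{++}$, where a universal family of size $\lambda^{++}$ exists trivially. Our result does not contain all of the main theorem of \cite{DjSh614}. We do not claim that workability implies absorption, we need $\mu$ to be regular, and we do not retain the forms of Martin's Axiom obtained there.

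We now describe the proof. In \cite{DjSh614} a tree of models is added $\lambda^{++}$ times, and each tree takes care of the models which appeared before it. We add one tree, and embed each later model $G$ along one of its branches. Since $G$ may depend on the tree, the difficulty is the chain condition. We choose the branch for $G$ to grow so fast that each of its nodes lies beyond everything needed to decide the corresponding level of $G$. The forcing can then be read in another order, node by node, in such a way that only one embedding makes demands on any given node. This gives many regular subforcings of size $\lambda$, and hence the $\lambda^+$-cc.

Approximation families, and the amalgamation of a tree of models into one model, come from \cite{Sh457} and \cite{DjSh614}. The plan of adding the universal object first and then forcing embeddings with almost disjoint ranges is that of \cite{Sh175a} and \cite{M}. Our treatment of simple theories uses nonforking and the independence theorem in the way introduced in \cite[\S1]{Sh500}. Keeping track of the levels at which common neighbours appear is suggested by \cite[\S5]{Sh457}. The new ingredients are the reordering argument of \S\ref{forcing}, and the ``promises'' of \S\ref{examples}, which let this argument work without 3-amalgamation.

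Some restriction on the classes is necessary. M. Kojman and S. Shelah \cite{KjSh409} gave a class of relational structures, defined by infinitely many forbidden finite configurations of unbounded arity, which has a universal member in $\aleph_1$ only if $CH$ holds. Negative results on $T^*_{\rm feq}$, under various pcf and guessing assumptions, are in \cite{Sh457} and \cite{Sh1164}.

\begin{Convention}
(1) Throughout, $\lambda=\lambda^{<\lambda}\ge\aleph_0$. {\em Small} means of size $<\lambda$.

\noindent(2) In forcing, $q\ge p$ means that $q$ is stronger. For a suborder $Q$ of $P$, we write $Q\lessdot P$ if incompatibility is the same in both and each $p\in P$ has a {\em reduction} $s\in Q$, meaning that every $s'\ge s$ in $Q$ is compatible with $p$.

\noindent(3) Vocabularies are relational, with functions represented by their graphs. Embeddings preserve relations and their negations.

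\noindent(4) For abstract elementary classes see \cite{Sh88} or \cite{DjSh614}. We use that the union of a $\le_\KK$-directed set is its least upper bound (lub). We adjoin the empty structure to $\KK$ as a least element, so that amalgamation includes joint embedding.

\noindent(5) ${\mathfrak b}_{\lambda^+}$ is the least size of a set of functions from $\lambda^+$ to $\lambda^+$ which is unbounded under eventual domination. It is regular. Given fewer than ${\mathfrak b}_{\lambda^+}$ clubs of $\lambda^+$, some club is contained in each of them up to a bounded set.
\end{Convention}

\section{Approximation families and absorption.}\label{definitions}

\begin{Definition}
(1) Let $\Omega=\lambda^+\times\lambda$. The {\em level} of $(i,\xi)\in\Omega$ is $i$. A partial function on $\Omega$ is {\em lawful} if it is injective and preserves levels.

\noindent(2) Fix two disjoint sets of relation symbols, called {\em basic} and {\em auxiliary}. Each has $\lambda^+$ symbols of every positive finite arity. A {\em diagram} $M$ is a structure for these symbols whose universe $|M|$ is a small subset of $\Omega$, and in which only a small number of atomic facts hold.

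\noindent(3) $M\rest i$ is the substructure on the elements of level $<i$. The diagram $\pi(M)$ is obtained by erasing the auxiliary facts of $M$.
\end{Definition}

There are $\lambda^+$ diagrams, and a $(<\lambda)$-complete forcing adds no new ones. The next definition is a variant of the one in \cite{Sh457} and \cite{DjSh614}.

\begin{Definition}\label{family}
An {\em approximation family} is a partially ordered set $(K,\le)$ of diagrams such that:
\begin{description}
\item{(a)} $\emptyset\in K$, and if $M\le N$ then $M$ is a substructure of $N$.
\item{(b)} If $M\in K$ then $M\rest i\in K$ and $M\rest i\le M$. If $M\le N$ then $M\rest i\le N\rest i$.
\item{(c)} The union of an increasing chain of length $<\lambda$ is in $K$ and is its lub.
\item{(d)} For $i<\lambda^+$, the set $K\rest i=\{M\in K:M=M\rest i\}$ has size $\le\lambda$.
\item{(e)} If $M\le N$ and $g$ is lawful with domain $|N|$, then $gM,gN\in K$ and $gM\le gN$.
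\item{(f)} [End amalgamation] If $M\in K$ and $M\rest i\le N\in K\rest i$, then $M$ and $N$ have a common upper bound.
\end{description}
We call $K$ a {\em base family} if it uses only basic symbols and also satisfies:
\begin{description}
\item{(g)} [Amalgamation] If $M\le N_1$ and $M\le N_2$, then for some lawful $g$ on $|N_2|$ which is the identity on $|M|$, the diagrams $N_1$ and $gN_2$ have a common upper bound.
\end{description}
\end{Definition}

\begin{Note}\label{easy}
(1) Suppose $M\rest(j+1)\le N$ for every $j<i$ which is the level of an element of $M$. Then $M\rest i\le N$, by (c).

\noindent(2) Clause (f) follows from the other clauses together with (g).

[Why? Amalgamate $N$ and $M$ over $M\rest i$. Then move the copy of $M$ back onto $M$ by a lawful function which is the identity below level $i$.]
\end{Note}

\begin{Definition}\label{expansion}
An approximation family $R$ {\em expands} a base family $K$ if $\pi$ is an order preserving map from $R$ into $K$ and the following holds.
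\begin{description}
\item{[Lifting]} If $r\in R$ and $\pi(r)\le N\in K$, then $N\le\pi(r')$ for some $r'\ge r$.
\end{description}
A subset of $R$ is {\em invariant} if it is closed under lawful images.
\end{Definition}

\begin{Definition}\label{absorb}
Let $\KK$ be an abstract elementary class whose vocabulary $\tau$ consists of basic symbols, and let $K$ be a base family. Write $M^\tau$ for the $\tau$-reduct of $M$.

\noindent(1) $K$ {\em tends to approximate} $\KK$ if $M\le N$ in $K$ implies that $M^\tau,N^\tau\in\KK$ and $M^\tau\le_\KK N^\tau$.

\noindent(2) Such a $K$ {\em absorbs} $G\in\KK_{\lambda^+}$ if there are an expansion $R$ of $K$ and auxiliary unary symbols $c_a$ $(a\in G)$ with the following properties, where
\[
f_r=\{(a,x): c_a(x)\mbox{ holds in }r\}.
\]
\begin{description}
\item{(i)} For each $r\in R$, $f_r$ is a $\le_\KK$-embedding of some $G_r\le_\KK G$ into $r^\tau$.
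\item{(ii)} For each $a\in G$, the set $\{r\in R:a\in G_r\}$ is dense in $R$.
\end{description}
We call the elements of the range of $f_r$ {\em named}, and the other elements of $r$ {\em anonymous}.
\end{Definition}

\begin{Remark}
The family $R$ plays the part of the fourth kind of iterand in \cite{DjSh614}, for which workability gives a chain condition. We ask more of $R$, namely end amalgamation. In return, the members of $R$ may carry arbitrary additional information about $G$. Only $K$ has to be independent of $G$.
\end{Remark}

\section{One universal in $\lambda^+$.}\label{forcing}

\begin{Theorem}\label{main}
Suppose that $\lambda=\lambda^{<\lambda}$, $2^\lambda=\lambda^+$ and ${\mathfrak b}_{\lambda^+}=2^{\lambda^+}=\mu$. Then there is a forcing notion $P$ such that:
\begin{description}
\item{(a)} $P$ is $(<\lambda)$-complete and $\lambda^+$-cc, and $|P|=\mu$.
\item{(b)} In $V^P$ we have $\lambda^{<\lambda}=\lambda$ and $2^\lambda=2^{\lambda^+}=\mu$.
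\item{(c)} In $V^P$, for every base family $K$ there are a tree $W\subseteq\lambda^+$, whose order is contained in that of the ordinals, and directed sets $U_\zeta\subseteq K$ $(\zeta\in W)$ of size $\le\lambda$, increasing along $W$, with the following property. For every expansion $R$ of $K$ and any $\lambda^+$ invariant dense subsets of $R$, there are a branch $B$ of $W$ and a directed $H\subseteq R$ meeting these sets, such that $\pi[H]\subseteq\bigcup_{\zeta\in B}U_\zeta$.
\end{description}
\end{Theorem}

From this we shall derive the following.

\begin{Conclusion}\label{conclus}
In $V^P$, let $\KK$ be an abstract elementary class with amalgamation and ${\rm LS}(\KK)\le\lambda$, and let $K$ be a base family which tends to approximate $\KK$. Then there is one $M^*\in\KK$ of size $\le\lambda^+$ into which every $G\in\KK_{\lambda^+}$ absorbed by $K$ is $\le_\KK$-embeddable.
\end{Conclusion}

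\begin{Remark}
The forcing has two kinds of coordinates. A tree coordinate adds the sets $U_\zeta$ for some $K$. A branch coordinate adds the set $H$ for some expansion of an earlier $K$. A condition has entries indexed by pairs (coordinate, node), so it can be restricted in both directions. Adding coordinates while keeping the nodes fixed is easy (Claim \ref{basic}). Adding a node is possible if only one of the current branches passes through it (Main Claim \ref{node}). The assumption on ${\mathfrak b}_{\lambda^+}$ ensures that these two moves are enough (Claim \ref{closedfree}).
\end{Remark}

\begin{Pf}{Theorem}
We first fix a tree $\TT\subseteq\lambda^+$. Partition the nonzero limit ordinals below $\lambda^+$ into stationary sets $A_c$, for $c\in[\lambda^+]^{\le\lambda}$. By induction on $\zeta\in A_c$, put $\zeta$ into $\TT$ if $\sup c<\zeta$ and $c$ is a downward closed chain of $\TT\cap\zeta$. In that case $c$ is the set of predecessors of $\zeta$.

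A {\em branch} is a downward closed chain of order type $\lambda^+$. The construction gives:
\begin{description}
\item{(T1)} $\hgt(\zeta)+1<\zeta$ for $\zeta\in\TT$, and no element of a branch is a limit point of that branch.
\item{(T2)} If $C$ is a club, every downward closed chain of size $\le\lambda$ contained in $C$ extends to a branch contained in $C$.
\end{description}
For a diagram $M$ and $\zeta\in\TT$, write $M[\zeta]=M\rest(\hgt(\zeta)+1)$. We say that $M$ {\em uses} $\zeta$ if it has an element of level $\hgt(\zeta)$.

By induction we define forcing notions $P_\alpha$ $(\alpha\le\mu)$ and the objects of the next definition. Claims \ref{basic}--\ref{cc} are proved for $P_\alpha$, assuming that the objects with index $\beta<\alpha$ have been chosen and that the claims hold below $\alpha$. Claim \ref{continue} shows that the induction can continue.

\begin{Definition}\label{data}
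For each $\beta<\mu$ we shall have the following.
\begin{description}
\item{(D1)} A $P_\beta$-name $F_\beta$. Either $\beta$ is a {\em tree coordinate}, and $F_\beta$ is forced to be a base family. Or $\beta$ is a {\em branch coordinate}, we are given a tree coordinate $\gamma(\beta)<\beta$, and $F_\beta$ is forced to expand $F_{\gamma(\beta)}$. References to $\gamma(\beta)$ below apply only in the second case.
\item{(D2)} An increasing continuous sequence $\langle S_\beta(\zeta):\zeta<\lambda^+\rangle$ in $[\beta]^{\le\lambda}$. We require that $\gamma(\beta)\in S_\beta(0)$, and that $\beta'\in S_\beta(\zeta)$ implies $S_{\beta'}(\zeta)\subseteq S_\beta(\zeta)$.
\item{(D3)} A club $C_\beta\subseteq C_{\gamma(\beta)}$ of limit ordinals. If $i<\zeta\in C_\beta$ and $M,N$ are diagrams, then ``$M\le N$ in $F_\beta\rest i$'' is decided by a maximal antichain of $P_\beta$ whose members have domain contained in $S_\beta(\zeta)\times\zeta$.
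\item{(D4)} A set $W_\beta\subseteq\TT\cap C_\beta$. For a tree coordinate, it consists of all nodes which lie in $C_\beta$ together with their predecessors. For a branch coordinate, it is a branch; hence $W_\beta\subseteq W_{\gamma(\beta)}$.
\end{description}
We shall also have ordinals $\theta(w)<\lambda^+$ for finite $w\subseteq\mu$. Here $\theta(\emptyset)=0$, and otherwise $\theta(w)$ is chosen at stage $\max w$. Let
\[
\cl_\zeta(u)=u\cup\bigcup\{S_\beta(\zeta):\beta\in u\}.
\]
Call $(\xi,u)$ {\em closed} if $\xi<\lambda^+$ is a limit ordinal, $\cl_\xi(u)=u$, the set $W_\beta\cap\xi$ is unbounded in $\xi$ for every $\beta\in u$, and $\theta(w)<\xi$ for every finite $w\subseteq u$. The last demand is:
\begin{description}
\item{(D5)} If $w\subseteq\beta$ is finite and $\theta(w\cup\{\beta\})<\zeta\in C_\beta$, then $(\zeta,\cl_\zeta(w)\cup S_\beta(\zeta))$ is closed.
\end{description}
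\end{Definition}

For a function $p$ on a subset of $\mu\times\lambda^+$, let $p|(\xi,u)$ be its restriction to $u\times\xi$. Put
\[
p\rest\beta=p|(\lambda^+,\beta),\qquad p_{\beta,\zeta}=p|(\zeta,S_\beta(\zeta)).
\]

\begin{Definition}\label{conditions}
$P_\alpha$ consists of the functions $p$ whose domain is a small subset of $\{(\beta,\zeta):\beta<\alpha,\ \zeta\in W_\beta\}$, whose values are diagrams, and which satisfy (i)--(iii) for every $(\beta,\zeta)\in\Dom(p)$, as well as (iv).
\begin{description}
\item{(i)} $p(\beta,\zeta)$ has no element of level above $\hgt(\zeta)$, $p_{\beta,\zeta}\in P_\beta$, and $p_{\beta,\zeta}\forces p(\beta,\zeta)\in F_\beta$.
\item{(ii)} If $\eta<_\TT\zeta$ and $p(\beta,\zeta)$ uses $\eta$, then $(\beta,\eta)\in\Dom(p)$ and
\[
p_{\beta,\zeta}\forces p(\beta,\zeta)[\eta]\le p(\beta,\eta).
\]
\item{(iii)} If $\beta$ is a branch coordinate, then $(\gamma(\beta),\zeta)\in\Dom(p)$ and
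\[
p_{\beta,\zeta}\forces\pi(p(\beta,\zeta))\le p(\gamma(\beta),\zeta).
\]
\item{(iv)} For every branch coordinate $\beta$ there is a diagram $p(\beta)$, possibly empty, such that the entries of $p$ at $\beta$ are exactly $p(\beta,\zeta)=p(\beta)[\zeta]$, for those $\zeta\in W_\beta$ which $p(\beta)$ uses.
\end{description}
Here $\forces$ refers to $P_\beta$. We let $p\le q$ if $\Dom(p)\subseteq\Dom(q)$ and
\[
q_{\beta,\zeta}\forces p(\beta,\zeta)\le q(\beta,\zeta)\quad\mbox{for all }(\beta,\zeta)\in\Dom(p).
\]
For $\xi\le\lambda^+$ and $u\subseteq\alpha$, call $(\xi,u)$ {\em admissible} if $S_\beta(\zeta)\subseteq u$ whenever $\beta\in u$ and $\zeta\in W_\beta\cap\xi$. Then let $P(\xi,u)=\{p\in P_\alpha:\Dom(p)\subseteq u\times\xi\}$.
\end{Definition}

Closed pairs are admissible, and so are the pairs $(\zeta,S_\beta(\zeta))$. Note that at a tree coordinate, clause (ii) asks only for an inequality.

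\begin{Claim}\label{basic}
(1) If $(\xi,u)$ is admissible, then $p\mapsto p|(\xi,u)$ is an order preserving map from $P_\alpha$ to $P(\xi,u)$, and $p|(\xi,u)\le p$.

\noindent(2) $P_\alpha$ is a partial order. The entrywise union of an increasing chain of length $<\lambda$ is its lub.

\noindent(3) Let $p\in P_\alpha$. Let $q$ be a function of the form in Definition \ref{conditions} which satisfies (iv), with $\Dom(p)\subseteq\Dom(q)$. Call $(\beta,\zeta)\in\Dom(q)$ {\em verified} if $q$ satisfies (i)--(iii) there and, in case $(\beta,\zeta)\in\Dom(p)$, also $q_{\beta,\zeta}\forces p(\beta,\zeta)\le q(\beta,\zeta)$. If each entry of $q$ is either verified or equal to the corresponding entry of $p$, then $q\in P_\alpha$ and $q\ge p$.

\noindent(4) [Gluing] Let $(\xi,u)$ be admissible and $p|(\xi,u)\le s\in P(\xi,u)$. Suppose $p$ has no entry $(\beta,\zeta)$ with $\beta\in u$ a branch coordinate and $\zeta\ge\xi$. Then the function $s\oplus p$, equal to $s$ on $u\times\xi$ and to $p$ elsewhere, is a common upper bound of $s$ and $p$. In particular $P_\beta\lessdot P_\alpha$ for $\beta<\alpha$.
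\end{Claim}

\begin{Pf}{Claim}
(1) If the pair $(\beta,\zeta)$ is retained, then the restriction changes neither $p_{\beta,\zeta}$ nor any entry mentioned in (i)--(iii). Clause (iv) is clearly preserved. We record three consequences: $p\le q$ implies $p_{\beta,\zeta}\le q_{\beta,\zeta}$; if $\eta<\zeta$ then $p_{\beta,\eta}\le p_{\beta,\zeta}$; and $p_{\gamma(\beta),\zeta}\le p_{\beta,\zeta}$.

(2) Transitivity follows from the first consequence. Let $q$ be the union of a chain $\langle p^k:k<\delta\rangle$. By the induction hypothesis $q_{\beta,\zeta}$ is a condition above all $p^k_{\beta,\zeta}$. So it forces that the entries $p^k(\beta,\zeta)$ form an increasing chain. All the demands now follow from Definition \ref{family}(c), since $\pi$ and restrictions commute with unions.

(3) We show by induction on $\beta$ that $q\rest\beta$ is a condition above $p\rest\beta$. Only an unchanged entry $(\beta,\zeta)$ needs attention. We have $q_{\beta,\zeta}\ge p_{\beta,\zeta}$, so whatever was forced is still forced. The entries on the right sides of (ii) and (iii) have only increased. This is forced by $q_{\beta,\eta}$ or by $q_{\gamma(\beta),\zeta}$, and hence by $q_{\beta,\zeta}$.

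(4) The entries of $s$ are verified, and the assumption on $p$ gives (iv). So $s\oplus p\ge p$ by (3), and $s\oplus p\ge s$ by (1). \eop{basic}
\end{Pf}

Let $\GG\subseteq P_\beta$ be generic. We say that {\em all strong enough} $t\in\GG$ have a property if all $t$ above some member of $\GG$ have it. By completeness, every small subset of $\GG$ has an upper bound in $\GG$. So a small number of such properties can be met together.

\begin{Note}\label{witness}
Let $\GG\subseteq P_\beta$ be generic, $\beta'\le\beta$ and $\zeta\in W_{\beta'}$. If $M\le N$ holds in $F_{\beta'}\rest(\hgt(\zeta)+1)$, then $t_{\beta',\zeta}\forces M\le N$ for all strong enough $t\in\GG$. This includes the statements $M\in F_{\beta'}$, by taking $N=M$.

[Why? By (T1) and (D3), some $a\in\GG$ with $a=a_{\beta',\zeta}$ forces the statement. If $t\ge a$ then $t_{\beta',\zeta}\ge a$.]
\end{Note}

Let $\gamma$ be a tree coordinate, let $\GG$ be generic for some $P_\beta$ with $\beta>\gamma$, and let $K$ be the value of $F_\gamma$. For $\zeta\in W_\gamma$, let $U_\zeta$ be the set of $M\in K$ with $M=M[\zeta]$ such that, for some $p\in\GG$,
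\[
M[\eta]\le p(\gamma,\eta)\quad\mbox{for every $\eta\le_\TT\zeta$ used by $M$.}
\]
These sets are closed downward and increase along the tree. By (ii), we have $p(\gamma,\zeta)\in U_\zeta$ for $p\in\GG$. For a branch $B\subseteq W_\gamma$ in $V$, let $U_B=\bigcup_{\zeta\in B}U_\zeta$.

\begin{Claim}\label{generic}
(1) Every small subset of $U_B$ has an upper bound in $U_B$. The same holds for $U_\zeta$.

\noindent(2) If $M\in U_B$ and $M\le N\in K$, then $gN\in U_B$ for some lawful $g$ which is the identity on $|M|$.

\noindent(3) If $M\in U_B$ uses $\eta\in B$, then $t_{\gamma,\eta}\forces M[\eta]\le t(\gamma,\eta)$ for all strong enough $t\in\GG$.
\end{Claim}

\begin{Pf}{Claim}
Work in $V[\GG\cap P_\gamma]$, and let $p\in P_{\gamma+1}$ with $p\rest\gamma\in\GG$. We first find $N_p\in K$ above all the entries $p(\gamma,\eta)$ with $\eta\in B$. Go through these $\eta$ in increasing order, building an increasing chain. At $\eta$, let $N^-\in K\rest\hgt(\eta)$ be the union of the chain so far. By (ii) and Note \ref{easy}(1), $p(\gamma,\eta)\rest\hgt(\eta)\le N^-$. By end amalgamation, $p(\gamma,\eta)$ and $N^-$ have a common upper bound, which we restrict to the levels $\le\hgt(\eta)$. Let $N_p$ be the union of the chain.

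Now let $N'\ge N_p$ be arbitrary. Put $q(\gamma,\eta)=N'[\eta]$ for every $\eta\in B$ which is used by $N'$ or satisfies $(\gamma,\eta)\in\Dom(p)$. Keep the other entries of $p$ at $\gamma$, and let $q\rest\gamma\in\GG$ be strong enough. By Note \ref{witness} and Claim \ref{basic}(3), $q$ is a condition above $p$. It forces $N'\in U_B$.

If $p$ witnesses $M\in U_B$, then $M\le N_p$ by Note \ref{easy}(1). So (1) for $U_B$ follows by density. For $U_\zeta$, take a branch through $\zeta$ and restrict the upper bound. For (2), use amalgamation to choose $N'$ above $N_p$ and a copy $gN$, and argue by density again.

For (3), fix $p\in\GG$ with $M[\eta]\le p(\gamma,\eta)$ and apply Note \ref{witness} to this statement. If also $t\ge p$, then $t_{\gamma,\eta}\forces p(\gamma,\eta)\le t(\gamma,\eta)$. \eop{generic}
\end{Pf}

Let $\beta$ be a branch coordinate. We say that $q\ge p$ {\em catches up with $p$ at $\beta$} if
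\[
q_{\beta,\zeta}\forces p(\gamma(\beta),\zeta)\le\pi(q(\beta,\zeta))\quad\mbox{for all }(\beta,\zeta)\in\Dom(p).
\]
This property is inherited by the extensions of $q$.

\begin{Claim}\label{branch}
Let $\beta<\alpha$ be a branch coordinate, $B=W_\beta$ and $p\in P_\alpha$. Let $\GG\subseteq P_\beta$ be generic with $p\rest\beta\in\GG$. Write $R$ for the value of $F_\beta$, and compute $U_B$ at $\gamma=\gamma(\beta)$.

\noindent(1) $p(\beta)\in R$ and $\pi(p(\beta))\in U_B$.

\noindent(2) If $r\ge p(\beta)$ in $R$ and $\pi(r)\in U_B$, then there is $q\ge p$ with $q\rest\beta\in\GG$ and $q(\beta)=r$.

\noindent(3) Some $q\ge p$ catches up with $p$ at $\beta$.
\end{Claim}

\begin{Pf}{Claim}
(1) The diagram $p(\beta)$ is the union of the chain of entries of $p$ at $\beta$. Now use (i) and (iii).

(2) Let $q\rest\beta\in\GG$ be strong enough, let $q(\beta)=r$, and let $q$ agree with $p$ at the coordinates above $\beta$. The entries at $\beta$ are verified by Note \ref{witness} and Claim \ref{generic}(3). So Claim \ref{basic}(3) applies.

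(3) Take $N\in U_B$ above $\pi(p(\beta))$ and all $p(\gamma,\zeta)$ with $\zeta\in B$. By lifting, there is $r\ge p(\beta)$ with $N\le\pi(r)$. By Claim \ref{generic}(2) we can move $r$ by a lawful function fixing $|N|$, so that $\pi(r)\in U_B$. Apply (2), taking $q\rest\beta$ strong enough also for the true statements $p(\gamma,\zeta)\le\pi(r)[\zeta]$. \eop{branch}
\end{Pf}

\begin{MainClaim}\label{node}
Let $(\zeta+1,u)$ be admissible and $p\in P(\zeta+1,u)$. Suppose that at most one branch coordinate $\beta\in u$ has $\zeta\in W_\beta$. If there is such a $\beta$ and $(\beta,\zeta)\in\Dom(p)$, let $q\in P_\alpha$ catch up with $p$ at $\beta$. Otherwise let $q=p$.

Then every $s\in P(\zeta,u)$ with $s\ge q|(\zeta,u)$ has a common upper bound with $p$ in $P(\zeta+1,u)$.
\end{MainClaim}

\begin{Pf}{Main Claim}
In the second case use gluing. In the first, let $\gamma=\gamma(\beta)$, $B=W_\beta$, $i=\hgt(\zeta)$ and $r=q(\beta,\zeta)$. Let $p^-$ be $p$ without the entry $(\beta,\zeta)$. It is a condition, because no other entry of $p$ refers to this one. By the uniqueness of $\beta$, gluing gives a condition $o=s\oplus p^-$ above $s$ and $p^-$.

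Let $\GG\subseteq P_\beta$ be generic with $s\rest\beta\in\GG$, and let $R$ be the value of $F_\beta$. Since $S_\beta(\zeta)\subseteq u$, we have $q_{\beta,\zeta}\le s\rest\beta$. So in $V[\GG]$,
\[
p(\beta,\zeta)\le r,\qquad p(\gamma,\zeta)\le\pi(r),\qquad r\rest i\le s(\beta)\in R\rest i.
\]
By end amalgamation in $R$, there is $r'\in R\rest(i+1)$ above $r$ and $s(\beta)$.

We have $\pi(s(\beta))\in U_B$ and $\pi(s(\beta))\le\pi(r'\rest i)$. By Claim \ref{generic}(2), a lawful function which fixes $|s(\beta)|$ moves $\pi(r'\rest i)$ into $U_B$. Extend it by the identity on level $i$. It then fixes both $|r|$ and $|s(\beta)|$ pointwise. So we may assume that $\pi(r'\rest i)\in U_B$.

By Note \ref{witness} and Claim \ref{generic}(3), choose $t\in\GG$ above $s\rest\beta$ such that:
\begin{itemize}
\item $t_{\gamma,\zeta}\forces p(\gamma,\zeta)\le\pi(r')$ and $t_{\beta,\zeta}\forces p(\beta,\zeta)\le r'$;
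\item for each $\eta<_\TT\zeta$ used by $r'$, we have $t_{\gamma,\eta}\forces\pi(r')[\eta]\le t(\gamma,\eta)$ and $t_{\beta,\eta}\forces r'[\eta]\in F_\beta$;
\item for each $(\beta,\eta)\in\Dom(s)$, we have $t_{\beta,\eta}\forces s(\beta,\eta)\le r'[\eta]$.
\end{itemize}
Replace $t$ by $t|(\zeta,u\cap\beta)$. This preserves the three properties, and also $t\ge s\rest\beta$, because $S_\gamma(\zeta)\subseteq S_\beta(\zeta)\subseteq u\cap\beta$.

Define $q^*$ to be $t$ on $(u\cap\beta)\times\zeta$. Put $q^*(\gamma,\zeta)=\pi(r')$ and $q^*(\beta)=r'$, and let $q^*$ agree with $o$ elsewhere. We apply Claim \ref{basic}(3) to $o$ and $q^*$.

Clause (iv) holds, since no branch coordinate other than $\beta$ has an entry at $\zeta$. The entries of $t$ are verified, since $t\ge o|(\zeta,u\cap\beta)$. Finally, $q^*_{\gamma,\zeta}=t_{\gamma,\zeta}$, and $q^*_{\beta,\eta}=t_{\beta,\eta}$ for $\eta\le_\TT\zeta$. So the three properties say that the entry $(\gamma,\zeta)$ and the entries at $\beta$ are verified. At $(\beta,\zeta)$, clause (iii) holds with equality.

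Thus $q^*\in P(\zeta+1,u)$ is above $o$, hence above $s$ and $p^-$. It is above $p$ by the first property. \eop{node}
\end{Pf}

For $u\subseteq\alpha$ and $\zeta\le\lambda^+$, let $u^\zeta$ be the least superset of $u$ such that $(\zeta,u^\zeta)$ is admissible. These sets increase continuously with $\zeta$, and $u^\zeta=\bigcup_{\beta\in u}\{\beta\}^\zeta$. Call an admissible pair $(\xi,u)$ {\em free} if, for each $\zeta\in[\xi,\lambda^+)$, at most one branch coordinate $\beta\in u^{\zeta+1}$ has $\zeta\in W_\beta$.

\begin{Claim}\label{regular}
If $(\xi,u)$ is free, then $P(\xi,u)\lessdot P_\alpha$.
\end{Claim}

\begin{Pf}{Claim}
By Claim \ref{basic}(1), compatibility is the same in all the suborders under consideration. For $\xi\le\zeta\le\lambda^+$, let $Q_\zeta=P(\zeta,u^\zeta)$.

\underline{Case 1}. $\lambda=\aleph_0$. Gluing gives $Q_\zeta\lessdot P(\zeta,u^{\zeta+1})$. Claim \ref{branch}(3) and the Main Claim give $P(\zeta,u^{\zeta+1})\lessdot Q_{\zeta+1}$. Conditions are finite, so $Q_\delta=\bigcup_{\xi\le\zeta<\delta}Q_\zeta$ for limit $\delta>\xi$. By induction $Q_\xi\lessdot Q_{\lambda^+}$, and by gluing $Q_{\lambda^+}\lessdot P_\alpha$.

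\underline{Case 2}. $\lambda>\aleph_0$. Given $p$, use Claim \ref{branch}(3) and completeness to choose $p=p^0\le p^1\le\cdots$, so that $p^{n+1}$ catches up with $p^n$ at every branch coordinate. Let $q$ be the union. By Definition \ref{family}(c), $q$ catches up with itself at every branch coordinate. The same is then true of its admissible restrictions. We show that $q|(\xi,u)$ is a reduction of $q$, and hence of $p$.

Let $s\in Q_\xi$ be above $q|(\xi,u)$. We define an increasing sequence of $s_\zeta\in Q_\zeta$ with $s_\xi=s$ and $s_\zeta\ge q|(\zeta,u^\zeta)$. If $q|(\zeta+1,u^{\zeta+1})=q|(\zeta,u^\zeta)$, let $s_{\zeta+1}=s_\zeta$. This is the case for all but a small number of $\zeta$. Otherwise glue $s_\zeta$ with $q|(\zeta,u^{\zeta+1})$, and apply the Main Claim to the result and to $q|(\zeta+1,u^{\zeta+1})$. At limits take unions, which is possible because the sequence takes a small number of values. Finally, $s_{\lambda^+}\oplus q$ is above $s$ and $q$. \eop{regular}
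\end{Pf}

\begin{Claim}\label{closedfree}
Every closed pair $(\xi,u)$ with $u\subseteq\alpha$ is free.
\end{Claim}

\begin{Pf}{Claim}
Fix $\zeta<\lambda^+$. We prove the required statement about $\zeta$ for all closed $(\xi,u)$ with $\xi\le\zeta$, by induction on $\sup\{\beta+1:\beta\in u\}$. The case $u=\emptyset$ is trivial. If $u$ has no last element, any two members of $u^{\zeta+1}$ lie in $(u\cap\beta)^{\zeta+1}$ for some $\beta\in u$. The induction hypothesis applies, as $(\xi,u\cap\beta)$ is closed.

Suppose that $\beta=\max u$. Let
\[
\eta=\sup(W_\beta\cap(\zeta+1)),\qquad v=\cl_\eta(u\cap\beta)\cup S_\beta(\eta)\subseteq\beta.
\]
Since $W_\beta\cap\xi$ is unbounded in $\xi$, we have $\xi\le\eta\le\zeta$ and $\eta\in C_\beta$. For finite $w\subseteq u\cap\beta$ we have $\theta(w\cup\{\beta\})<\xi$. So by (D5), $v$ is a directed union of sets which form closed pairs with $\eta$. Hence $(\eta,v)$ is closed.

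By the choice of $\eta$, we have $u^{\zeta+1}\subseteq\{\beta\}\cup v^{\zeta+1}$. By the induction hypothesis, at most one branch coordinate in $v^{\zeta+1}$ passes through $\zeta$. So we are done, unless $\beta$ is a branch coordinate with $\zeta\in W_\beta$.

In that case $\eta=\zeta$, so $(\zeta,v)$ is closed and $v^{\zeta+1}=v$. For each branch coordinate $\beta'\in v$, the ordinal $\zeta$ is a limit point of $W_{\beta'}$. By (T1), $\zeta\notin W_{\beta'}$. So $\beta$ is the only branch coordinate in $u^{\zeta+1}$ which passes through $\zeta$. \eop{closedfree}
\end{Pf}

\begin{Claim}\label{cc}
$P_\alpha$ is $\lambda^+$-cc.
\end{Claim}

\begin{Pf}{Claim}
For $\beta<\alpha$ and $i<\lambda^+$, the chain condition of $P_\beta$ gives a set $Z_{\beta,i}\in V$ of at most $\lambda$ diagrams which is forced to contain $F_\beta\rest i$.

Let $A$ be a maximal antichain of $P_\alpha$. For $\chi$ large, take ${\mathfrak B}\prec({\cal H}(\chi),\in)$ of size $\lambda$, with $\lambda\subseteq{\mathfrak B}$, closed under small sequences, and containing $A$ and the construction so far. Let $\xi={\mathfrak B}\cap\lambda^+$ and $u={\mathfrak B}\cap\alpha$. By elementarity and the continuity of the $S_\beta$, the pair $(\xi,u)$ is closed. Also $Z_{\beta,i}\subseteq{\mathfrak B}$ for $\beta\in u$ and $i<\xi$, so $P(\xi,u)=P_\alpha\cap{\mathfrak B}$.

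By Claims \ref{regular} and \ref{closedfree}, each $p\in A$ has a reduction $s\in{\mathfrak B}$. By elementarity, some $s'\in P_\alpha\cap{\mathfrak B}$ is above $s$ and above some $a\in A\cap{\mathfrak B}$. Then $a$ and $p$ are compatible, so $p=a$. Hence $A\subseteq{\mathfrak B}$. \eop{cc}
\end{Pf}

\begin{Claim}\label{continue}
If $\alpha<\mu$, and $F_\alpha$ and $\gamma(\alpha)$ are as in (D1), then the remaining objects can be chosen to satisfy (D2)--(D5).
\end{Claim}

\begin{Pf}{Claim}
By Claim \ref{cc} we have sets $Z_{\alpha,i}$ as above. For $M,N\in Z_{\alpha,i}$, fix a maximal antichain deciding ``$M\le N$ in $F_\alpha\rest i$''. For other pairs of diagrams, the empty condition decides this statement. For each $i$, the domains of the members of these antichains lie in some $X_i\times\rho(i)$, with $X_i\in[\alpha]^{\le\lambda}$ and $\rho(i)<\lambda^+$. Let
\[
S_\alpha(\zeta)=\cl_\zeta\Big(\{\gamma(\alpha)\}\cup\bigcup_{i<\zeta}X_i\Big),
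\]
omitting $\gamma(\alpha)$ for a tree coordinate. This gives (D2).

For finite $w\subseteq\alpha$, the sets $v_\zeta=\cl_\zeta(w)\cup S_\alpha(\zeta)$ have size $\le\lambda$, increase continuously, and satisfy $\cl_\zeta(v_\zeta)=v_\zeta$. Each $W_\beta$ is unbounded in $\lambda^+$. Hence $(\zeta,v_\zeta)$ is closed for all $\zeta$ in some club $D_w$.

There are fewer than $\mu={\mathfrak b}_{\lambda^+}$ sets $w$. So there is a club $C_\alpha$ with every $C_\alpha\setminus D_w$ bounded. We may assume that $C_\alpha\subseteq C_{\gamma(\alpha)}$, and that its members are limit ordinals closed under $\rho$. Let $\theta(w\cup\{\alpha\})$ bound $C_\alpha\setminus D_w$. Choose $W_\alpha$ by (T2). \eop{continue}
\end{Pf}

This completes the induction, apart from the choice of the names. Let $P=P_\mu=\bigcup_{\alpha<\mu}P_\alpha$. Clause (a) of the Theorem holds.

Since $\mu=\mu^{\lambda^+}$ is regular and $\mu>\lambda^+$, there are $\mu$ nice names for subsets of $\lambda^+$, and each is a $P_\alpha$-name for some $\alpha<\mu$. Approximation families are coded by such subsets. Definitions \ref{family} and \ref{expansion} are absolute between $V^{P_\alpha}$ and $V^P$, which have the same cardinals and the same small sequences. So the usual bookkeeping arranges the following:
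\begin{itemize}
\item every base family in $V^P$ is the value of $F_\gamma$ for unboundedly many tree coordinates $\gamma$;
\item for each such $\gamma$, every expansion of that family is the value of $F_\beta$ for unboundedly many $\beta$ with $\gamma(\beta)=\gamma$.
\end{itemize}
Where a listed name fails to be of the required kind, we mix it with $\{\emptyset\}$ or with $F_\gamma$, respectively.

For (b), it remains to see that $2^\lambda\ge\mu$. Let $K$ consist of all diagrams for one basic unary symbol, ordered by substructure. Let $\gamma$ be a tree coordinate for $K$, and $\zeta$ a minimal node of $W_\gamma$. In the proof of Claim \ref{generic}, $N'$ may add a new point of level $0$, inside or outside the predicate as we wish. So $\bigcup U_\zeta$ defines a subset of $\{0\}\times\lambda$ which is not in $V^{P_\gamma}$. This happens for unboundedly many $\gamma<\mu$.

For (c), let $\GG\subseteq P$ be generic. Given $K$, fix a tree coordinate $\gamma$ for it, and take $W=W_\gamma$ with the sets $U_\zeta$ defined above. Given $R$ and invariant dense sets $\langle D_j:j<\lambda^+\rangle$, take a branch coordinate $\beta$ for $R$ with $\gamma(\beta)=\gamma$, so large that this sequence is in $V[\GG\cap P_\beta]$. Let $B=W_\beta$ and $H=\{p(\beta):p\in\GG\}$. Then $H$ is directed and $\pi[H]\subseteq U_B$.

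Fix $j$, and let $p\in P_{\beta+1}$ with $p\rest\beta\in\GG$. Take $r\ge p(\beta)$ in $D_j$. By Claim \ref{generic}(2) and invariance, we may move $r$ over $p(\beta)$ so that $\pi(r)\in U_B$. By Claim \ref{branch}(2), some $q\ge p$ with $q\rest\beta\in\GG$ has $q(\beta)=r$. By density, $H$ meets $D_j$. \eop{main}
\end{Pf}

\begin{Pf}{Conclusion}
Take $W$ and the sets $U_\zeta$ for $K$, and let $M_\zeta=\bigcup\{M^\tau:M\in U_\zeta\}$. These are members of $\KK$ of size $\le\lambda$, and they are $\le_\KK$-increasing along $W$.

We amalgamate them as in \cite{DjSh614}. By induction on $\zeta<\lambda^+$, choose a $\le_\KK$-increasing continuous chain of models $M^*_\zeta$ of size $\le\lambda$. For $\zeta\in W$, choose also a $\le_\KK$-embedding $g_\zeta:M_\zeta\to M^*_{\zeta+1}$ which extends $g_\eta$ for every predecessor $\eta$ of $\zeta$ in $W$. To do so, amalgamate $M_\zeta$ with $M^*_\zeta$ over the union of these $M_\eta$, and use ${\rm LS}(\KK)\le\lambda$. Let $M^*=\bigcup_{\zeta<\lambda^+}M^*_\zeta$. For every branch $B$, the model $M_B=\bigcup_{\zeta\in B}M_\zeta$ is $\le_\KK$-embeddable into $M^*$.

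Suppose $R$ witnesses that $K$ absorbs $G$. The dense sets in Definition \ref{absorb}(ii) are invariant, so the Theorem gives $B$ and $H$ for them. The maps $f_r$ $(r\in H)$ form a directed system, and their domains cover $G$. Their ranges satisfy $f_r(G_r)\le_\KK r^\tau\le_\KK M_B$. So $\bigcup_{r\in H}f_r$ is a $\le_\KK$-embedding of $G$ into $M_B$. \eop{conclus}
\end{Pf}

\section{Classes which are absorbed.}\label{examples}

The claims of this section use only $\lambda=\lambda^{<\lambda}$, so they hold in $V^P$. In each of them we verify end amalgamation for $R$ and Definition \ref{absorb}(ii) together, by proving:
\begin{description}
\item{$(*)$} If $r\in R$, $r\rest i\le s\in R\rest i$ and $b\in G$, then $r$ and $s$ have a common upper bound in which $b$ is named.
\end{description}
Density is the case where $r=s$ and $i$ is large. When convenient we identify $a\in G_r$ with $f_r(a)$.

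We start with forbidden substructures. Let $\tau$ be a small vocabulary of unary and binary relation symbols. For distinct $x,y$ in a $\tau$-structure, $\tp(x,y)$ records which binary relations hold of $(x,y)$ and which of $(y,x)$. If any do, we say that $x$ and $y$ are {\em linked}. A structure is {\em irreducible} if any two distinct elements are linked.

Let $\FF$ be a small set of nonempty finite irreducible $\tau$-structures. Let ${\rm Forb}(\FF)$ be the class of $\tau$-structures into which no member of $\FF$ embeds, ordered by substructure. It is an abstract elementary class with free amalgamation. We obtain the $K_n$-free graphs by forbidding a loop, an edge in one direction only, and $K_n$.

\begin{Claim}\label{forb}
Some base family tends to approximate ${\rm Forb}(\FF)$ and absorbs all its members of size $\lambda^+$.
\end{Claim}

\begin{Pf}{Claim}
A {\em pattern} is a pair $(F,H)$ with $F\in\FF$ and $\emptyset\ne H\subsetneq F$. Subsets of $F$ are regarded as substructures. Let $e$ embed a subset of $F$ into some structure, and let $h\in F\setminus\Dom(e)$. We say that $x$ {\em fits $h$ over $e$} if $x$ is not in the range of $e$ and $\tp(e(y),x)=\tp_F(y,h)$ for all $y\in\Dom(e)$. Then $x$ is linked to every $e(y)$.

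\medskip
\underline{Step I. The family $K$.} A member of $K$ is a structure $N\in{\rm Forb}(\FF)$ on a small subset of $\Omega$, together with {\em thresholds}. For each pattern $(F,H)$ and each function $a:H\to|N|$, not necessarily injective, the threshold $d(F,H,a)$ is an ordinal at most the least level of a value of $a$. It is coded by a basic symbol applied to the tuple $a$. We demand:
\begin{description}
\item{$(\dagger)$} there are no $(F,H)$, $a$ and embedding $e:F\setminus H\to N$ such that all values of $e$ have level $<d(F,H,a)$ and each $a(h)$ fits $h$ over $e$.
\end{description}
The order is substructure, including the thresholds. Clauses (a)--(e) of Definition \ref{family} are clear.

For (g), take the free amalgam of $N_1$ and $N_2$ over $M$, and give threshold $0$ to the tuples which lie in neither $N_l$. By irreducibility the amalgam is in ${\rm Forb}(\FF)$. In a violation of $(\dagger)$ the threshold is positive, so $a$ lies in one side, say $N_1$. If $e$ also lies in $N_1$, we have a violation in $N_1$. Otherwise some $e(y)$ is in $N_2\setminus M$. It is linked to all the other values of $e$ and $a$, so we have a violation in $N_2$. Hence $K$ is a base family.

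\medskip
\underline{Step II. The family $R$.} Let $G\in{\rm Forb}(\FF)$ have universe $\lambda^+$, and give $b\in G$ level $b$. For $i<\lambda^+$, let ${\cal A}_i$ be the least field of subsets of $G$ which is closed under small unions and contains the set $i+1$ and, for all $b\le i$ and all $t$, the sets $\{b\}$ and $\{x:\tp(b,x)=t\}$. These fields increase with $i$ and have size $\le\lambda$.

Call a sequence $\langle X_h:h\in H\rangle$ of subsets of $G$ {\em safe} if no embedding $k:H\to G$ has $k(h)\in X_h$ for all $h$. For $a:H\to G$, let $d_G(F,H,a)$ be the least $i<\min_h a(h)$ for which there is a safe sequence of sets $X_h\in{\cal A}_i$ with $a(h)\in X_h$. If there is no such $i$, let $d_G(F,H,a)=\min_h a(h)$.

A member $r$ of $R$ consists of the following.
\begin{itemize}
\item A diagram $N\in K$.
\item A partial embedding $f_r$ from $G$ to $N$ which preserves levels and thresholds.
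\item For each pattern $(F,H)$ and each embedding $e$ of $F\setminus H$ into the anonymous part of $N$, a {\em promise}. This is a safe sequence $\langle J_h:h\in H\rangle$ in ${\cal A}_i$, where $i$ is the largest level of a value of $e$, such that every named element which fits $h$ over $e$ belongs to $J_h$. It is coded by an auxiliary symbol applied to the tuple $e$.
\end{itemize}
We let $r\le r'$ if $r$ is a substructure of $r'$ and
\begin{description}
\item{$(\ddagger)$} no named element of $r'\setminus r$ is linked to an anonymous element of $r$ of higher level.
\end{description}
Clauses (a)--(e) are again immediate, with (d) following from $|{\cal A}_i|\le\lambda$.

\begin{Subclaim}\label{named}
Suppose that $r$ satisfies all the demands on members of $R$, except possibly $N\in{\rm Forb}(\FF)$ and $(\dagger)$. Then no copy of a member of $\FF$ in $N$ has a named element, and there is no violation of $(\dagger)$ in which all values of $a$ are named.
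\end{Subclaim}

\begin{Pf}{Subclaim}
A copy of $F$ cannot be entirely named, since $G\in{\rm Forb}(\FF)$. If it is partly named, its named part contradicts the safety of the promise for its anonymous part.

Let $(F,H),a,e$ violate $(\dagger)$, with $a$ named. Let $i$ be the largest level of a value of $e$, so $i<d_G(F,H,a)$. Let $L$ be the set of $y$ with $e(y)$ anonymous, and let $e'$ be the rest of $e$. Let $\langle J_h:h\in F\setminus L\rangle$ be the promise for $e\rest L$. If $L=\emptyset$, take $J_h=G$, which also gives a safe sequence. For $h\in H$, let
\[
X_h=\{x\in J_h: x>i\mbox{ and $x$ fits $h$ over $e'$}\}.
\]
Then $a(h)\in X_h\in{\cal A}_i$. As $i<d_G(F,H,a)$, there is an embedding $k:H\to G$ with $k(h)\in X_h$. Now $k\cup e'$ embeds $F\setminus L$ into $G$ and sends each $h$ into $J_h$, contrary to safety. \eop{named}
\end{Pf}

\underline{Step III. Lifting.} Let $\pi(r)\le N'\in K$. We declare the new elements anonymous. Then $(\ddagger)$ is vacuous and the old promises remain valid. It suffices to supply a promise for each new $(F,H)$ and $e$. Let $i$ be the largest level of a value of $e$.

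For each named $b$ we choose $X_b\in{\cal A}_i$ containing $b$. If $b\le i$, let $X_b=\{b\}$. For $b>i$ we require the following.
\begin{itemize}
\item All members of $X_b$ are above $i$, and have the same type as $b$ with each named element $\le i$.
\item If $(F,H')$ is a pattern, $a$ maps $H'$ to named elements above $i$, and $d_G(F,H',a)\le i$, then $\langle X_{a(h)}:h\in H'\rangle$ is safe.
\end{itemize}
There is a small number of requirements, so we can meet them by intersecting sets in ${\cal A}_i$. Let $J_h$ be the union of the sets $X_b$ over the named $b$ which fit $h$ over $e$.

Suppose that $\langle J_h:h\in H\rangle$ is not safe. Then there is an embedding $k:H\to G$ with $k(h)\in X_{a(h)}$, where $a(h)$ is named and fits $h$ over $e$. Let $H'=\{h:a(h)>i\}$. Outside $H'$ we have $k(h)=a(h)$. So $e^+=e\cup k\rest(H\setminus H')$ embeds $F\setminus H'$ into $N'$, at levels $\le i$. As $N'\in{\rm Forb}(\FF)$, the set $H'$ is nonempty.

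By the first requirement, $a(h)$ fits $h$ over $e^+$ for each $h\in H'$. By the second, and the existence of $k\rest H'$, we have $d_G(F,H',a\rest H')>i$. This violates $(\dagger)$ in $N'$. So the sequence is safe, and it is a promise for $e$.

\medskip
\underline{Step IV. Proof of $(*)$.} Note that $|r|\cap|s|=|r\rest i|$. Let $r'$ be the union of $r$ and $s$, together with a new point of level $b$ named $b$, if $b$ is not yet named. Add the relations and thresholds which $G$ prescribes among the named elements. Give threshold $0$ to all remaining tuples. Then:
\begin{description}
\item{$(\circ)$} two linked elements which do not lie together in $r$ or in $s$ are both named.
\end{description}
By $(\circ)$, every anonymous copy $e$ of some $F\setminus H$ lies in $r$ or in $s$, and so it has a promise. The same is true of $e$ together with any one named element which fits over it, so the promises remain valid. Likewise an anonymous copy of a member of $\FF$ would lie in $r$ or in $s$.

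By Subclaim \ref{named}, it remains to exclude a violation of $(\dagger)$ in which some value $x$ of $a$ is anonymous. The threshold is positive, so $a$ lies in $r$ or in $s$. Each $e(y)$ is linked to $x$ and has lower level than $x$. In particular, $e(y)\in|r|\cup|s|$.

If $a$ lies in $s$, then the values of $e$ have level $<i$, and the whole violation lies in $s$. So $a$ lies in $r$ and has a value outside $s$. Since $r$ has no violation, some $e(y)$ is in $s\setminus r$. It is linked to the value of $a$ outside $s$, so it is named, by $(\circ)$. It is linked to the anonymous element $x$, so $x\in|s|\cap|r|=|r\rest i|$, again by $(\circ)$. This contradicts $(\ddagger)$ for $r\rest i\le s$. Hence $r'\in R$.

Finally we check $(\ddagger)$. If a named element of $r'\setminus r$ is linked to an anonymous element of $r$, then both are in $s$, and $r\rest i\le s$ applies. If a named element of $r'\setminus s$ is linked to an anonymous element of $s$, then it is in $r\setminus s$, so its level is $\ge i$. Thus $r,s\le r'$. \eop{forb}
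\end{Pf}

Next let $\tau$ be a small vocabulary of relation and function symbols of positive arity. Let $\KK^\tau$ be the class of $\tau$-structures in which the functions may be partial. Put $M\le_{\KK^\tau}N$ if $M$ is a substructure closed under the functions of $N$. This is an abstract elementary class with free amalgamation. Call $G$ {\em locally small} if each small subset of $G$ lies in a small closed one. This is automatic for $\lambda>\aleph_0$.

\begin{Claim}\label{partial}
Some base family tends to approximate $\KK^\tau$ and absorbs all its locally small members of size $\lambda^+$.
\end{Claim}

\begin{Pf}{Claim}
Let $K$ consist of the diagrams $N\in\KK^\tau$ in which every $N\rest i$ is closed, ordered by $\le_{\KK^\tau}$. It is a base family, with (g) given by free amalgamation.

Write $G$ as the union of an increasing continuous chain of closed sets $G_i$ of size $\le\lambda$, with $G_0=\emptyset$. Give the elements of $G_{i+1}\setminus G_i$ level $i$. Let $R$ consist of the pairs $(N,f)$, where $N\in K$ and $f$ is a level preserving isomorphism from a small closed subset of $G$ onto a closed subset of $N$. Put $r\le r'$ if $r$ is a substructure of $r'$ and $\pi(r)\le\pi(r')$. Clauses (a)--(e) and lifting are immediate.

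For $(*)$, let $M'\subseteq G$ be small and closed, containing $G_r\cup G_s\cup\{b\}$. Extend $f_r\cup f_s$ to a level preserving injection $f'$ on $M'$ whose new values are outside $|r|\cup|s|$. Any two of the structures $\pi(r)$, $\pi(s)$ and $f'(M')$ agree on their intersection, and this intersection is closed in both. So their union is a member of $K$ in which all three are closed. With $f'$, it is the required upper bound. \eop{partial}
\end{Pf}

Our last example uses the standard properties of nonforking $\downarrow$ in a simple theory, see \cite{KP}. These are symmetry, transitivity, monotonicity (also in the base), extension, finite and local character, and the independence theorem over models. The last says the following. If $M$ is a model, $A\ind{M}B$, and two types over $MA$ and $MB$ are nonforking extensions of the same type over $M$, then they have a common extension which does not fork over $M$.

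\begin{Claim}\label{simple}
Let $T$ be complete and simple, with $|T|+\aleph_0<\lambda$. Then some base family tends to approximate $({\rm Mod}(T),\prec)$ and absorbs every model of $T$ of size $\lambda^+$.
\end{Claim}

\begin{Pf}{Claim}
We may assume that $T$ is relational and eliminates quantifiers. We work in a monster model. A {\em chain} is an increasing continuous sequence $\langle A_j:1\le j<\lambda^+\rangle$ of sets with small union $A$. For chains, write $A\le B$ if
\[
A_j\subseteq B_j\quad\mbox{and}\quad A\ind{A_j}B_j\qquad\mbox{for all }j.
\]
This relation is transitive. If the $A_j$ are models, it implies $A\cap B_j=A_j$.

Every chain $A$ satisfies $A\le B$ for some chain $B$ of models. To see this, take unions at limits, and let $B_{j+1}=B_j$ if $A_{j+1}=A_j$. Otherwise use extension to choose a small model $B_{j+1}\supseteq B_j\cup A_{j+1}$ which is independent from $A$ over $B_j\cup A_{j+1}$. Since $A\ind{A_{j+1}}B_j$, transitivity gives $A\ind{A_{j+1}}B_{j+1}$. The model $B_1$ is chosen in the same way.

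\medskip
\underline{Step I. The family $K$.} Let $K$ consist of $\emptyset$ and the diagrams $N\models T$ such that $N_j=N\rest j$ is an elementary submodel for each $j\ge1$. Order the nonempty ones as chains, with $\emptyset$ least. Any chain of models can be copied into $\Omega$ as a member of $K$. Clauses (a)--(e) hold, with (c) following from finite character and base monotonicity.

For (g), let $M\le N,N'$, and place $N$ and $N'$ independently over $M$. From $N'_j\ind{M_j}M$ and $N'_j\ind{M}N$ we get $N'_j\ind{M_j}N$. Hence $N\ind{N_j}N'_j$, and symmetrically. So $N$ and $N'$ are below the chain $\langle N_j\cup N'_j\rangle$, and hence below a chain of models.

\medskip
\underline{Step II. The family $R$.} Let $G=\bigcup_{1\le j<\lambda^+}G_j$ be a continuous elementary chain of models of size $\le\lambda$. As before, this assigns levels to the elements of $G$. For $M\subseteq G$, put $M_j=M\cap G_j$. Call a small set $M$ {\em good} if $M_j\prec G$ and $M\ind{M_j}G_j$ for all $j\ge1$.

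Every small $X\subseteq G$ lies in a good set. Indeed, let $M=G\cap{\mathfrak B}$, where ${\mathfrak B}\prec({\cal H}(\chi),\in)$ is small, contains $T$ and the chain, and includes $X$ and $|T|+1$. For $j\in{\mathfrak B}$, the demands follow from elementarity and local character. For other $j$, either $M\subseteq G_j$, or $M_j=M_{j'}$ for the least $j'>j$ in ${\mathfrak B}\cap\lambda^+$.

Let $R$ consist of $\emptyset$ and the pairs $(N,M)$, where $N\in K$ and $M\le N$ is identified, preserving levels, with a good set. The elements of $M$ are the named ones. Put $(N,M)\le(N',M')$ if the first is a substructure of the second, $N\le N'$, and $N\ind{M}M'$.

Since $M\le N$, this implies $N_j\ind{M_j}M'$ for all $j$, which gives (b). The rest of (a)--(e) is checked as for $K$. To lift $(N,M)$ to $N'\ge N$, use $(N',M)$. To lift $\emptyset$, first amalgamate $N'$ with a copy of a good set.

\medskip
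\underline{Step III. Proof of $(*)$.} If $r=s=\emptyset$, use a good set containing $b$. If just one of $r,s$ is empty, replace it by the other and increase $i$. So let $r=(N,M)$, $r\rest i=(N^0,M^0)$ and $s=(N^1,M^1)$, all nonempty.

As $M$ is good, $M\ind{M^0}M^1$. The type of $N^0$ over $M$ given by $r$, and its type over $M^1$ given by $s$, do not fork over $M^0$. By the independence theorem and extension, we can place $N^0$ to realize both types, with $N^0\ind{M^0}G$. Then place $N^1$ over $N^0M^1$, and afterwards $N$ over $N^0M$, so that
\begin{equation}\label{place}
N^1\ind{N^0M^1}G,\qquad N\ind{N^0M}N^1G.
\end{equation}
By transitivity,
\begin{equation}\label{overG}
N^1\ind{M^1}G,\qquad N\ind{M}G.
\end{equation}
Let $M'\supseteq M\cup M^1\cup\{b\}$ be good, and put $A_j=N_j\cup N^1_j\cup M'_j$. We show that $M'$, $N^1$ and $N$ are all $\le A$.

{\em $M'\le A$.} It suffices to show $N_jN^1_j\ind{M'_j}G$. For $j\le i$ we have $N_j\subseteq N^1_j$. From $M^1\le N^1$ and (\ref{overG}) we get $N^1_j\ind{M^1_j}G$, which is enough. For $j>i$, the relation $M\le N$ gives $N_j\ind{N^0M_j}M$. With (\ref{place}) we get $N_j\ind{N^0M_j}N^1G$, and so $N_j\ind{N^1M'_j}G$. Also $N^1\ind{M'_j}G$ by (\ref{overG}), and transitivity applies.

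{\em $N^1\le A$.} This is trivial for $j\ge i$. For $j<i$, the goodness of $M^1$ and (\ref{overG}) give $N^1\ind{M^1_j}M'_j$. Hence $N^1\ind{N^1_j}A_j$.

{\em $N\le A$.} Let $j\ge i$. The goodness of $M$ and $M'\le A$ give $M\ind{M_j}A_j$, and so $M\ind{N_j}A_j$. By (\ref{place}), $N\ind{N_jM}A_j$. Hence $N\ind{N_j}A_j$. For $j<i$, the case $j=i$ gives $N\ind{N^0}A_j$, while $N^0\le N^1\le A$ gives $N^0\ind{N_j}A_j$. Again $N\ind{N_j}A_j$.

Take a chain of models $N'\ge A$. In it, $N\cap N^1=N^0$, and the elements of $N$, $N^1$ and $M'$ keep their levels. So we can copy $N'$ into $\Omega$ over $|r|\cup|s|$. By (\ref{overG}), $M'\cap N=M$, $M'\cap N^1=M^1$, and $(N',M')$ is above both $r$ and $s$. \eop{simple}
\end{Pf}

\begin{Pf}{Theorem \ref{intro}}
We use the following case of a theorem of J. Cummings and S. Shelah \cite{CS}. Under $GCH$, if $\kappa<\mu$ are regular and uncountable, then some $(<\kappa)$-complete $\kappa^+$-cc forcing makes ${\mathfrak b}_\kappa=2^\kappa=\mu$. Applied with $\kappa=\lambda^+$, it adds no subsets of $\lambda$ and yields the assumptions of Theorem \ref{main}. Now force with $P$. Parts (1) and (3) follow from Conclusion \ref{conclus}, by Claims \ref{forb} and \ref{simple}.

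For (2), recall that $T^*_{\rm feq}$ is the model completion of the theory of two sorts $I$ and $Q$ with an equivalence relation $E_z$ on $Q$ for each $z\in I$. To a model of this theory add the disjoint union of the quotients $Q/E_z$, and the function $F$ sending $(z,x)\in I\times Q$ to the $E_z$-class of $x$. This is a locally small partial structure in the vocabulary $\{I,Q,F\}$.

By Claim \ref{partial} and Conclusion \ref{conclus}, all such structures of size $\lambda^+$ embed into one partial structure $M^*$ of size $\lambda^+$. In $M^*$, take the sorts $I\setminus Q$ and $Q\setminus I$. Let $xE_zy$ hold if $x=y$, or if $F(z,x)$ and $F(z,y)$ are defined and equal. Extend the result to a model of $T^*_{\rm feq}$ of size $\lambda^+$. By quantifier elimination, this model is universal. \eop{intro}
\end{Pf}

\begin{Question}
Can a single universal model be obtained for every class with a workable approximation family? Does Claim \ref{simple} extend to ${\rm NSOP}_1$ theories, and Claim \ref{forb} to relations of higher arity?
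\end{Question}

\end{document}
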